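\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\x}{{\mathbb X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Upper Transition Attractor]{A Short Proof of the Existence of a Unique Upper Transition Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{28A80}
\keywords{iterated function system, attractor, threshold}

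\begin{abstract}
The attractor of an iterated function system can be lost when one of its maps stops contracting. Le\'sniak, Snigireva, Strobin and Vince studied families on a Banach space in which one map is an isometry scaled by a parameter $t$ and the others contract uniformly. They proved that, if the linear part of the isometry is periodic, then the attractors $A_t$ converge as $t$ increases to the threshold $1$. We give a short proof of their theorem. The limit is defined in advance as the fixed point of a single contraction, and two inequalities bound its distance from $A_t$. The same argument shows that periodicity can be weakened to relative compactness of orbits, and no further. In finite dimensions it can therefore be omitted.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A finite set of contractions determines a unique compact attractor. If the maps vary with a parameter and one of them approaches an isometry, then the usual estimates for the motion of the attractor degenerate, and it is not clear that the attractor has a limit. This note gives an elementary proof that it does, in the setting of the main theorem of \cite{LSSV}.

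Let $\x$ be a complete metric space. The set $\K(\x)$ of its non-empty compact subsets is complete in the Hausdorff metric
\[
h(K,L):=\max\Big\{\max_{x\in K}\dist(x,L),\ \max_{y\in L}\dist(y,K)\Big\}.
\]
An {\it iterated function system} (IFS) is a finite set $F$ of continuous selfmaps of $\x$. It acts on $\K(\x)$ by $F(K):=\bigcup_{f\in F}f(K)$. A set $A\in\K(\x)$ is an {\bf attractor} of $F$ if $F(A)=A$ and the iterates $F^{(n)}(K)$ converge to $A$ for every non-empty compact $K$ in some open neighborhood of $A$. We write $\Lip(f)$ for the Lipschitz constant of $f$.

\begin{theorem}[Hutchinson \cite{H}] \label{thm:H}
If $\Lip(f)<1$ for every $f\in F$, then $F$ has exactly one attractor, and it attracts every member of $\K(\x)$.
\end{theorem}

The following example shows the kind of limit to expect.

\begin{example} \label{ex:spiral}
On $\mathbb C$, take the two maps $z\mapsto te^{i\alpha}z$ and $z\mapsto 1$. For $t<1$ the attractor is the discrete spiral
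\[
A_t=\{0\}\cup\{t^me^{im\alpha}: m\geq 0\}.
\]
Let $\alpha=2\pi/p$. As $t\to1$, the points on each of the $p$ rays fill in, and $A_t$ tends to the union of the segments from $0$ to the $p$-th roots of unity. So in the limit the iterates of the first map act as $p$ rotations followed by an {\it arbitrary} scaling $s\in[0,1]$.
\end{example}

\begin{definition}[\cite{V,LSSV}] \label{def:u}
An IFS depending on a real parameter $t$ has {\bf threshold} $t_0$ if it has an attractor $A_t$ whenever $t<t_0$ and has none whenever $t>t_0$. An {\bf upper transition attractor} is a limit in $\K(\x)$ of the sets $A_{t_n}$, for some sequence $t_n$ increasing to $t_0$.
\end{definition}

If $\lim_{t\to t_0^-}A_t$ exists, then it is the unique upper transition attractor. This leads to the following question from \cite{V}.

\begin{question} \label{q:main}
For which families does $A_t$ converge as $t$ increases to $t_0$?
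\end{question}

Le\'sniak, Snigireva, Strobin and Vince \cite[Theorem 5.2]{LSSV} proved convergence for a large class of families on a real Banach space. We reprove their theorem in full by turning the last sentence of Example~\ref{ex:spiral} into a fixed point equation for the limit.

\section{Organization -- Earlier and New Results} \label{sec:org}

Numbered references to \cite{LSSV} follow its arXiv version of May 2022.

\begin{itemize}
\item (Section~\ref{sec:ut}: Convergence to the Upper Transition Attractor)

Theorem~\ref{thm:main} is the main theorem of \cite{LSSV}, together with an equation for the limit and a rate of convergence. The only earlier proof we know is the original one, which shows that $t\mapsto A_t$ is uniformly continuous. It obtains a common compact invariant set from Strobin's theorem on semiattractors and compact monoids \cite{S}, rewrites each $A_t$ as the attractor of an infinite IFS, and then compares $A_s$ with $A_t$. The comparison uses Jachymski's continuity theorem \cite{J} away from the threshold and a perturbation lemma for infinite IFSs near it.

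Here $A_t$ is compared directly with its limit, and none of those results is needed. The only property of $A_t$ that we use is that it is a compact invariant set.

Three ingredients are borrowed. Composing the contractions with the iterates of the isometry is an idea of Le\'sniak and Snigireva \cite{KS} and Strobin \cite{S}. Choosing an exponent in a prescribed residue class modulo the period comes from Step~4 of the proof in \cite{LSSV}. Bounding a distance by a fraction of itself plus an error is the argument behind the collage theorem \cite{BEHL}. The new ingredient is equation \eqref{eq:A}.
\vskip 2mm

\item (Section~\ref{sec:ap}: Isometries That Are Not Periodic)

The theorem of \cite{LSSV} assumes that a certain linear isometry is periodic, and \cite[Question 6.2]{LSSV} asks when this can be avoided. Theorem~\ref{thm:ap} determines exactly which isometries are admissible. Corollary~\ref{cor:V} deduces the conjecture of Vince \cite[Section 8]{V} on bounded similarity families, which was known in dimension one \cite{V} and in the periodic case \cite{LSSV}. Section~\ref{sec:ut} does not depend on this section.
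\vskip 2mm

\item (Section~\ref{sec:op}: An Open Problem)

We state a case of Question~\ref{q:main} that the method leaves undecided.
\end{itemize}

\section{Convergence to the Upper Transition Attractor} \label{sec:ut}

From now on $\x\neq\{0\}$ is a real Banach space, $g:\x\to\x$ is a surjective isometry, and $x_*:=g^{-1}(0)$. By the Mazur--Ulam theorem \cite{MU}, a surjective isometry of a real normed space is affine. Hence $g(x)=U(x-x_*)$ for a surjective linear isometry $U$, the {\it linear part} of $g$. Put
\[
g_t(x):=tg(x)+x_*,\qquad F_t:=\{f_{(i,t)}:1\leq i\leq N\},\qquad F_t^g:=F_t\cup\{g_t\},
\]
where $N\geq1$ and the maps $f_{(i,t)}:\x\to\x$ satisfy
\begin{itemize}
\item[(i)] $t\mapsto f_{(i,t)}(x)$ is continuous on $[0,1]$ for each $i$ and each $x\in\x$;
\item[(ii)] $c:=\sup\{\Lip(f_{(i,t)}):1\leq i\leq N,\ t\in[0,1]\}<1$.
\end{itemize}
For $t>1$ the $f_{(i,t)}$ may be any continuous maps.

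\begin{lemma} \label{lem:gap}
Let $0<t<1$, and let $M$ be a set of non-negative integers that meets every block of $p$ consecutive non-negative integers. Then for each $s\in[0,1]$ there is $m\in M$ with $|t^m-s|\leq 1-t^p$.
\end{lemma}

\begin{proof}
If $s=0$, take $m$ large. Otherwise write $s=t^r$ with $r\geq0$ real, and take $m\in M$ with $r\leq m<r+p$. Then $0\leq s-t^m\leq t^r(1-t^p)\leq 1-t^p$.
\end{proof}

\begin{theorem} \label{thm:main}
Assume (i), (ii), and $U^p=\id$ for some $p\geq1$. Then the family $F_t^g$ has threshold $t_0=1$, and its attractors $A_t$ converge as $t\to1^-$. The limit $A$ is thus the unique upper transition attractor. It satisfies $F_1^g(A)=A$, and it is the only solution in $\K(\x)$ of
\begin{equation} \label{eq:A}
A=\big\{x_*+sU^j\big(f_{(i,1)}(x)-x_*\big): s\in[0,1],\ 0\leq j<p,\ 1\leq i\leq N,\ x\in A\big\}.
\end{equation}
Moreover, for $0<t<1$,
\begin{equation} \label{eq:rate}
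h(A_t,A)\leq\frac{\delta_t+(1-t^p)R}{1-c},
\end{equation}
where $R:=\max_{x\in A}\|x-x_*\|$ and $\delta_t:=\max_i\max_{x\in A}\|f_{(i,t)}(x)-f_{(i,1)}(x)\|$.
\end{theorem}

\begin{proof}
Conjugating all maps by a translation, we may assume that $x_*=0$, so that $g_t=tU$. For $t<1$ the attractor $A_t$ exists by Theorem~\ref{thm:H}. For $t>1$ and $x\neq0$, the $n$-th iterate of $\{x\}$ under $F_t^g$ contains $t^nU^nx$, whose norm tends to infinity. Every non-empty open set contains such an $x$, so there is no attractor. Hence the threshold is $1$.

\medskip\noindent
{\it Step 1. The set $A$.} For $K\in\K(\x)$ let
\[
\Phi(K):=\{sU^jf_{(i,1)}(x): s\in[0,1],\ 0\leq j<p,\ 1\leq i\leq N,\ x\in K\}.
\]
This is a finite union of continuous images of $[0,1]\times K$, so it is compact. Every map $sU^jf_{(i,1)}$ is $c$-Lipschitz, so $h(\Phi(K),\Phi(L))\leq c\,h(K,L)$. By Banach's fixed point theorem there is a unique $A\in\K(\x)$ with $A=\Phi(A)$, which is \eqref{eq:A}. From this equation and $U^p=\id$ we read off
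\begin{equation} \label{eq:inv}
f_{(i,1)}(A)\subseteq A,\qquad tU(A)\subseteq A\quad(0\leq t\leq1).
\end{equation}
Also $A=U^p(A)\subseteq U(A)$, so $F_1^g(A)=A$.

If $E$ is a finite $\e$-net in $A$, then $\delta_t\leq2\e+\max_i\max_{x\in E}\|f_{(i,t)}(x)-f_{(i,1)}(x)\|$ by (ii). Hence $\delta_t\to0$ as $t\to1^-$, by (i). It remains to prove \eqref{eq:rate}. Fix $0<t<1$, and note that
\begin{equation} \label{eq:f}
\|f_{(i,t)}(y)-f_{(i,1)}(x)\|\leq c\|y-x\|+\delta_t\qquad(x\in A,\ y\in\x).
\end{equation}

\medskip\noindent
{\it Step 2. $A_t$ is close to $A$.} Let $a:=\max_{z\in A_t}\dist(z,A)$. Each $z\in A_t$ equals $tUy$ or $f_{(i,t)}(y)$ for some $y\in A_t$. Choose $x\in A$ with $\|y-x\|\leq a$. In the first case $z$ is within $ta$ of $tUx\in A$. In the second case it is within $ca+\delta_t$ of $f_{(i,1)}(x)\in A$. Therefore $a\leq\max\{ta,\ ca+\delta_t\}$. Since $t<1$, either $a=0$ or $a\leq ca+\delta_t$, and so
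\[
a\leq\frac{\delta_t}{1-c}.
\]

\medskip\noindent
{\it Step 3. $A$ is close to $A_t$.} Let $b:=\max_{z\in A}\dist(z,A_t)$. Each $z\in A$ equals $sU^jv$, where $v=f_{(i,1)}(x)$ and $x\in A$. Choose $y\in A_t$ with $\|y-x\|\leq b$. By Lemma~\ref{lem:gap}, choose $m\geq0$ with $m\equiv j\pmod p$ and $|t^m-s|\leq1-t^p$. The point $g_t^{(m)}(f_{(i,t)}(y))=t^mU^jf_{(i,t)}(y)$ lies in $A_t$. By \eqref{eq:f}, and because $v\in A$, its distance from $z$ is
\[
\|t^mf_{(i,t)}(y)-sv\|\leq\|f_{(i,t)}(y)-v\|+|t^m-s|\,\|v\|\leq cb+\delta_t+(1-t^p)R.
\]
Therefore $b\leq cb+\delta_t+(1-t^p)R$. As $h(A_t,A)=\max\{a,b\}$, this proves \eqref{eq:rate}.
\end{proof}

\begin{remark}
The uniform continuity obtained in \cite{LSSV} is a consequence. For $t,\tau\in[0,1)$ the triangle inequality gives
\[
(1-\max\{c,t\})\,h(A_t,A_\tau)\leq h\big(F_t^g(A_\tau),F_\tau^g(A_\tau)\big),
\]
and the right side tends to $0$ as $t\to\tau$, by the net argument of Step~1. So $t\mapsto A_t$ is continuous on $[0,1)$, and Theorem~\ref{thm:main} extends it continuously to $[0,1]$.
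\end{remark}

\begin{example}[The rate is sharp]
If the $f_{(i,t)}$ do not depend on $t$, then \eqref{eq:rate} gives $h(A_t,A)=O(1-t)$. In Example~\ref{ex:spiral} with $\alpha=0$ we have $A=[0,1]$ and $h(A_t,A)=(1-t)/2$.
\end{example}

\section{Isometries That Are Not Periodic} \label{sec:ap}

Step~3 requires only that an orbit of $U$ return close to each of its points with bounded gaps. This is the classical almost periodicity of isometries with relatively compact orbits (see \cite{GH}). We include the proof.

\begin{lemma} \label{lem:ap}
Suppose that $\{U^nv:n\geq0\}$ is relatively compact for every $v\in\x$, and let $K\in\K(\x)$.
\begin{itemize}
\item[(a)] The closure $C(K)$ of $\{sU^jv:s\in[0,1],\ j\in\Z,\ v\in K\}$ is compact.
\item[(b)] For each $\e>0$ there is $p\geq1$ such that, for all $v\in K$ and $j\in\Z$, every block of $p$ consecutive integers contains an $m$ with $\|U^mv-U^jv\|\leq\e$.
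\end{itemize}
\end{lemma}

\begin{proof}
Since $\|U^{-m}w-U^{-n}w\|=\|U^nw-U^mw\|$, each full orbit $\{U^nw:n\in\Z\}$ is totally bounded. Given $\e>0$, let $E$ be a finite $\e/3$-net in $K$. Choose $q$ such that $\{U^kw:|k|\leq q\}$ is an $\e/3$-net in the full orbit of $w$, for each $w\in E$.

(a) Every point of $C(K)$ is within $\e$ of the compact set $\{sU^kw:s\in[0,1],\ |k|\leq q,\ w\in E\}$. So $C(K)$ is totally bounded and closed.

(b) Take $p=2q+1$ and consider the block $\{n-q,\dots,n+q\}$. Choose $w\in E$ with $\|v-w\|\leq\e/3$, and then $|k|\leq q$ with $\|U^kw-U^{j-n}w\|\leq\e/3$. Applying the isometry $U^n$ and replacing $w$ by $v$ gives $\|U^{n+k}v-U^jv\|\leq\e$.
\end{proof}

\begin{theorem} \label{thm:ap}
For a surjective isometry $g$ with linear part $U$, the following are equivalent.
\begin{enumerate}
\item The orbit $\{U^nv:n\geq0\}$ is relatively compact for every $v\in\x$.
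\item For every $F_t$ satisfying (i) and (ii), the attractors $A_t$ of $F_t^g$ converge in $\K(\x)$ as $t\to1^-$.
\item For every $F_t$ satisfying (i) and (ii), the family $F_t^g$ has an upper transition attractor.
\end{enumerate}
\end{theorem}

\begin{proof}
Again assume that $x_*=0$. The proof that the threshold is $1$ did not use periodicity.

(1)$\Rightarrow$(2). Let $\Phi(K):=C(F_1(K))$. By Lemma~\ref{lem:ap}(a), $\Phi$ maps $\K(\x)$ into itself. It is $c$-Lipschitz as before, since taking closures does not change Hausdorff distances. Its fixed point $A$ satisfies \eqref{eq:inv}. Define $R$, $\delta_t$, $a$ and $b$ for this $A$. Then $\delta_t\to0$, inequality \eqref{eq:f} holds, and Step~2 applies unchanged.

For Step~3, fix $\e>0$ and take $p$ from Lemma~\ref{lem:ap}(b) with $K=A$. The points $z=sU^jv$, with $s\in[0,1]$, $j\in\Z$, $v=f_{(i,1)}(x)$ and $x\in A$, are dense in $A$. For such a point choose $y\in A_t$ with $\|y-x\|\leq b$. Lemma~\ref{lem:gap}, applied to $M=\{m\geq0:\|U^mv-U^jv\|\leq\e\}$, gives $m\in M$ with $|t^m-s|\leq1-t^p$. The point $t^mU^mf_{(i,t)}(y)\in A_t$ is at distance at most
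\[
\|f_{(i,t)}(y)-v\|+\|U^mv-U^jv\|+|t^m-s|\,\|v\|\leq cb+\delta_t+\e+(1-t^p)R
\]
from $z$. Hence $(1-c)\,h(A_t,A)\leq\delta_t+\e+(1-t^p)R$. Let $t\to1^-$ and then $\e\to0$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Given $v$, let $F_t$ consist of the single map $x\mapsto v+\frac t2(x-v)$. Its fixed point $v$ lies in $A_t$, and hence so does $t^nU^nv$ for every $n\geq0$. An upper transition attractor is therefore a compact set containing every $U^nv$.
\end{proof}

Condition (1) always holds in finite dimensions, because orbits are bounded. For instance, if $\alpha/2\pi$ is irrational in Example~\ref{ex:spiral}, then the limit is $C(\{1\})$, the closed unit disk. The next statement is Vince's conjecture. Its hypothesis is what \cite[Definition 8.1]{V} calls a {\it bounded} family.

\begin{cor} \label{cor:V}
Let $q_0,\dots,q_N\in\R^d$, and let $L_0,\dots,L_N$ be linear similarities of $\R^d$ such that the ratio $r$ of $L_0$ exceeds all the other ratios. Then the attractors of the IFSs $\{x\mapsto tL_i(x-q_i)+q_i:0\leq i\leq N\}$ converge as $t$ increases to $1/r$.
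\end{cor}

\begin{proof}
After rescaling the parameter we may assume that $r=1$. The map with index $0$ is then $g_t$ for $g(x)=L_0(x-q_0)$, and the other maps satisfy (i) and (ii). Apply Theorem~\ref{thm:ap}.
\end{proof}

\begin{example}[Failure in a separable Hilbert space]
Let $g=U$ be the shift $e_n\mapsto e_{n+1}$ on $\ell^2(\Z)$. The orbit of $e_0$ is not relatively compact. By the proof of (3)$\Rightarrow$(1), the pair of similarities $x\mapsto tUx$ and $x\mapsto e_0+\frac t2(x-e_0)$ has no upper transition attractor. The counterexample in \cite[Example 5.4]{LSSV} is in the non-separable space $\ell^\infty$.
\end{example}

\section{An Open Problem} \label{sec:op}

Both convergence proofs rely on the recurrence of the powers of one isometry. We do not know what should replace this for products of several linear maps that need not be isometries.

\begin{question}
Let $L_1,\dots,L_k$ be linear maps of $\R^d$ of operator norm at most $1$, and let $F_t$ satisfy (i) and (ii). Must the attractors of $F_t\cup\{tL_1,\dots,tL_k\}$ converge as $t\to1^-$?
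\end{question}

\end{document}
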